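\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Representation Theorem for Dynamically Consistent\\ Nonlinear Evaluations under $G$-expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which dynamically consistent nonlinear evaluations are given by BSDEs driven by $G$-Brownian motion. A dominated evaluation has such a representation, with a progressively measurable Lipschitz generator, if and only if it lies between two $G$-BSDEs and satisfies a soft-minimum inequality. No convexity, Markov property or regularity of the generator in the path is assumed. The inequality is automatic for convex evaluations, and this gives an integral formula for the penalty of dynamic risk measures under volatility uncertainty. Domination alone is not enough: a continuum of different linear expectations can have the same infinitesimal generator. In the Markovian case we prove that domination alone forces a fully nonlinear generator to exist almost everywhere. In dimension one this gives a bijection between evaluations and parabolic equations with measurable coefficients.
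\end{abstract}

\textbf{Key words}: $G$-expectation, $G$-BSDE, dynamically consistent evaluation, representation theorem, fully nonlinear PDE

\textbf{MSC-classification}: 60H10, 60H30, 35K55

\section{Introduction}

The representation theorem of Coquet, Hu, M\'emin and Peng \cite{CHMP} characterizes backward stochastic differential equations (BSDEs) by axioms. On Wiener space, a time-consistent, translation invariant nonlinear expectation that is dominated by the BSDE with generator $\mu|z|$ is itself given by a BSDE. Peng \cite{P05} extended this to evaluations, whose generators also depend on $y$. Delbaen, Peng and Rosazza Gianin \cite{DPR} obtained the corresponding integral formula for the penalty of a dynamic convex risk measure. All these results use a single reference probability.

Under volatility uncertainty, the reference probability is replaced by Peng's $G$-expectation $\E$ \cite{P19}. The BSDE is replaced by the $G$-BSDE of Hu, Ji, Peng and Song \cite{HJPS},
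\begin{equation}\label{bsde}
Y_t=X+\int_t^\tau g(r,Y_r,Z_r)dr-\int_t^\tau Z_rdB_r-(K_\tau-K_t),
\end{equation}
in which $K$ is a nonincreasing $G$-martingale. Li, Peng and Song \cite{LPS} proved the Doob--Meyer decomposition for the supermartingales associated with \eqref{bsde}. They presented it as a first step towards a representation theorem for dynamically consistent nonlinear expectations, risk measures and pricing operators in this framework, and left that theorem open. It is the subject of the present paper.

Let $(\cE_{s,t})$ be a time-consistent family of operators with
\[
\cE_{s,t}[X]-\cE_{s,t}[X']\le \E^\mu_{s,t}[X-X'],
\]
where $\E^\mu$ is given by \eqref{bsde} with $g=\mu(|y|+|z|)$. Two difficulties are absent from the classical case. The operators can act nonlinearly on the quadratic variation, and there is no single measure under which the drifts of their martingales can be compared. We obtain three results.

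The first is a characterization (Theorem \ref{main}). Write $m_\eps(x,x')=-\eps\log(e^{-x/\eps}+e^{-x'/\eps})$ for the soft minimum. The family $\cE$ is given by \eqref{bsde}, for a progressively measurable Lipschitz generator $g$, if and only if it lies between two $G$-BSDEs and
\begin{equation}\label{intro}
\cE_{s,t}[m_\eps(X,X')]\le m_\eps(\cE_{s,t}[X],\cE_{s,t}[X'])+c\,\eps\,(t-s).
\end{equation}
Since $m_\eps$ is within $\eps\log2$ of the minimum, domination already gives \eqref{intro} with an error of order $\eps$. The condition asks that the error also be proportional to the elapsed time. Every convex dominated evaluation satisfies it (Corollary \ref{convex}), but it places no restriction on how $g$ depends on $(y,z)$. The generator may depend on the realized volatility, which is a progressively measurable function of the path. This is how $d\langle B\rangle$ terms and volatility penalties enter.

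The second result is that neither condition can be dropped. Example \ref{cantor} shows that the obstruction goes beyond the form of \eqref{bsde}. There is a continuum of linear, time-consistent expectations dominated by $\E$ that all have the same infinitesimal generator. So infinitesimal generators do not classify all dominated evaluations.

The third result concerns Markovian evaluations, where domination alone suffices (Theorem \ref{markov}). In every dimension and without convexity, the infinitesimal generator exists almost everywhere and is a measurable, uniformly elliptic, fully nonlinear operator. In dimension one, evaluations and such operators correspond bijectively.

The proof of the characterization does not begin with test payoffs $z\cdot B$, as the classical one does. We decompose all $\cE$-supermartingales by the theorem of \cite{LPS}, and define $g$ as the largest Lipschitz function compatible with their drifts. The difficulty is to show that $K$ is then a $G$-martingale. For this we need a single probability under which a given $\cE$-martingale is extremal among all the supermartingales at once. Domination lets us match their martingale parts, inequality \eqref{intro} lets us average the remaining finite variation parts, and the Hahn--Banach theorem then produces the probability.

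The closest earlier results are the following. He and Hu \cite{HH} recover the generator of a given $G$-BSDE from its solutions. Nutz and Soner \cite{NS} relate sublinear expectations, defined by a given stable set of laws, to second order BSDEs. Criens and Kupper \cite{CK} represent convex expectations on path space by an abstract penalty function on measures. For monotone semigroups, Alvarez, Guichard, Lions and Morel \cite{AGLM} and Biton \cite{Bi} derive a PDE from regularity and locality axioms. Park, Criens and Park \cite{PCP} represent sublinear Markovian valuations, assuming a continuous generator and a comparison principle.

Section 2 collects the preliminaries. Section 3 proves the characterization and gives the examples. Section 4 treats Markovian evaluations and the related PDEs.

\section{Preliminaries}

\subsection{$G$-expectation and $G$-BSDEs}

We refer to \cite{P19,DHP,HJPS} for the background recalled here. Let $B$ be the canonical process on $\Omega=C_0([0,T];\R^d)$ and $(\cF_t)$ its raw filtration. Let $\Sigma$ be a compact convex set of symmetric matrices with $\underline\sigma^2I\le a\le\bar\sigma^2I$ for $a\in\Sigma$, where $\underline\sigma>0$. Put $G(A)=\frac12\max_{a\in\Sigma}\mathrm{tr}(aA)$. For $d=1$ we take $\Sigma=[\underline\sigma^2,\bar\sigma^2]$. The $G$-expectation and its conditional versions are denoted by $\E$ and $\E_t$.

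Let $L_{ip}(\Omega_t)$ be the set of bounded Lipschitz functions of finitely many $B_r$, $r\le t$, and $L^p_G(\Omega_t)$ its completion for the norm $\E[|X|^p]^{1/p}$. The usual spaces of processes $M^p_G$, $H^p_G$ and $S^p_G$ on $[0,T]$ have the norms
\[
\E\Big[\int_0^T|\eta|^pdr\Big]^{1/p},\qquad \E\Big[\Big(\int_0^T|\eta|^2dr\Big)^{p/2}\Big]^{1/p},\qquad \E\big[\sup_r|\eta_r|^p\big]^{1/p}.
\]
They are separable. We use progressively measurable versions of their elements; those in $S^p_G$ have continuous paths quasi-surely.

Let $\cP$ be the set of all probabilities $P$ with $E^P\le\E$ on $L_{ip}(\Omega_T)$. Then $\E=\max_{P\in\cP}E^P$ on $L^1_G(\Omega_T)$, and every linear functional on this space dominated by $\E$ is $E^P$ for some $P\in\cP$. Under each $P\in\cP$, $B$ is a martingale with $d\langle B\rangle_r=a_rdr$ and $a_r\in\Sigma$. We write $E^P_s=E^P[\,\cdot\,|\cF_s]$ and
\[
\cP(s,P)=\{Q\in\cP:\ Q=P\text{ on }\cF_s\}.
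\]
Relations between random variables hold quasi-surely (q.s.), that is, almost surely under every $P\in\cP$. For processes, ``a.e.'' means $dr\times P$-almost everywhere for every $P\in\cP$. The letter $c$ denotes constants that may change from line to line.

\begin{lemma}\label{HB}
Let $s\le T$ and $P\in\cP$.

(i) For $X\in L^1_G(\Omega_T)$ we have $E^P_s[X]\le\E_s[X]$, $P$-a.s.

(ii) Let $\mathcal W\subset L^1_G(\Omega_T)$ be a convex cone containing $0$ such that $\E_s[W]\ge0$ for all $W\in\mathcal W$. Then there is $Q\in\cP(s,P)$ with $E^Q[W]\ge0$ for all $W\in\mathcal W$.
\end{lemma}

\begin{proof}
For $0\le\theta\in L_{ip}(\Omega_s)$ we have $E^P[\theta(X-\E_s[X])]\le\E[\theta(X-\E_s[X])]=0$. This gives (i). For (ii), put
\[
p(X)=\inf\{\E[X+W+\eta]-E^P[\eta]:\ W\in\mathcal W,\ \eta\in L^1_G(\Omega_s)\}.
\]
Since $\E[W+\eta]=\E[\E_s[W]+\eta]\ge E^P[\eta]$, we have $-\E[-X]\le p(X)\le\E[X]$, and $p$ is sublinear. By the Hahn--Banach theorem, $E^Q\le p$ for some $Q\in\cP$. The inequalities $p(-W)\le0$ and $p(\pm\eta)\le\pm E^P[\eta]$ show that $Q$ is as required.
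\end{proof}

A function $g(t,\omega,y,z)$ has \emph{Lipschitz constant} $\mu$ if
\[
|g(t,\omega,y,z)-g(t,\omega,y',z')|\le\mu(|y-y'|+|z-z'|).
\]
We call it \emph{$p$-regular} if it is Lipschitz and $g(\cdot,y,z)\in M^p_G$ for all $(y,z)$. We use the next two theorems. Their proofs are written for $d=1$ in the cited papers, which state that they hold for every $d$; see also \cite[Section 2]{HJPS1}.

\begin{theorem}[\cite{HJPS}]\label{exist}
Let $p>1$, $X\in L^p_G(\Omega_\tau)$, and let $g$ be $p$-regular. Then \eqref{bsde} has a unique solution with $K$ a nonincreasing $G$-martingale, $K_0=0$, and $Y\in S^q_G$, $Z\in H^q_G$, $K_\tau\in L^q_G(\Omega_\tau)$ for all $1<q<p$.
\end{theorem}

We write $\E^g_{t,\tau}[X]=Y_t$. The case $g=0$ shows that $(\E_t[X])_t\in S^q_G$ for $1<q<p$.

\begin{theorem}[{\cite[Lemma 3.7 and Theorem 3.3]{LPS}}]\label{DM}
Let $Y\in S^p_G$.

(i) If $p>1$, then $\E[\sup_{|t-s|\le h}|Y_t-Y_s|^p]\to0$ as $h\to0$.

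(ii) Let $p>2$, let $g$ be $p$-regular, and suppose $\E^g_{s,t}[Y_t]\le Y_s$ for all $s\le t$. Then there are a unique $Z\in M^2_G$ and a unique continuous nondecreasing $A$, with $A_0=0$ and $A_T\in L^2_G(\Omega_T)$, such that
\[
Y_t=Y_0-\int_0^tg(r,Y_r,Z_r)dr+\int_0^tZ_rdB_r-A_t.
\]
\end{theorem}

\subsection{Some results on $G$-BSDEs with measurable generators}

Fix $\beta>2$ for the rest of the paper. A \emph{generator} is a progressively measurable Lipschitz function $g$ such that $|g(\cdot,0,0)|\le g_0$ a.e. for some $g_0\in M^\beta_G$.

\begin{definition}\label{sol}
Let $(Y,Z)$ be progressively measurable on $[\sigma,\tau]$, with $Y$ continuous q.s. Suppose that $\sup_r|Y_r|$ and $(\int|Z|^2dr)^{1/2}$ are bounded in $L^p(P)$, uniformly in $P\in\cP$, for some $p>1$. Put
\[
K_t=Y_t-Y_\sigma+\int_\sigma^tg(r,Y_r,Z_r)dr-\int_\sigma^tZ_rdB_r .
\]
The pair is a \emph{$g$-supersolution} if $K$ is nonincreasing under every $P\in\cP$. It is a \emph{$g$-solution} if moreover
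\begin{equation}\label{min}
\sup_{Q\in\cP(s,P)}E^Q[K_\tau-K_s]=0\qquad\text{for all }s\in[\sigma,\tau],\ P\in\cP.
\end{equation}
\end{definition}

Condition \eqref{min} is the minimality condition of Soner, Touzi and Zhang \cite{STZ}. If every $K_t$ belongs to $L^1_G$, Lemma \ref{HB} shows that it is equivalent to $K$ being a $G$-martingale, and that the supremum is attained. So Definition \ref{sol} extends the notion of solution in Theorem \ref{exist}.

We recall the usual linearization. Suppose that under $Q\in\cP$, on $[s,t]$,
\[
dU=-\ell\,dr+\zeta\,dB+dL,\qquad|\ell|\le\mu(|U|+|\zeta|),
\]
where $L$ is continuous and of finite variation. Suppose that $\sup|U|$, $(\int|\zeta|^2dr)^{1/2}$ and the variation of $L$ are in $L^p(Q)$ for some $p>1$. Write $\ell=\gamma U+b\cdot\zeta$ with $|\gamma|,|b|\le\mu$, and let $d\Gamma=\Gamma(\gamma\,dr+a^{-1}b\cdot dB)$, $\Gamma_s=1$. It\^o's formula gives
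\begin{equation}\label{lin}
U_s=E^Q_s\Big[\Gamma_tU_t-\int_s^t\Gamma_r\,dL_r\Big].
\end{equation}
With constants independent of $Q$, and for every $q<\infty$,
\begin{equation}\label{gam}
E^Q_s[\sup_r\Gamma_r^q]\le c_q,\qquad E^Q_s[(\Gamma_t-1)^2]+|E^Q_s[\Gamma_t]-1|\le c(t-s).
\end{equation}

\begin{lemma}\label{comp}
If $(Y,Z)$ is a $g$-solution, $(Y',Z')$ is a $g$-supersolution and $Y_\tau\le Y'_\tau$, then $Y\le Y'$. In particular, a $g$-solution is determined by its terminal value.
\end{lemma}

\begin{proof}
Apply \eqref{lin} to $Y-Y'$ under $Q\in\cP(s,P)$. This gives
\[
E^P[(Y_s-Y'_s)^+]\le E^Q[\sup_r\Gamma_r\,(K_s-K_\tau)].
\]
The variable $K_s-K_\tau$ is bounded in $L^p(Q)$ uniformly in $Q$ for some $p>1$. By \eqref{min}, its $L^1(Q)$ norm can be made arbitrarily small. H\"older's inequality and \eqref{gam} finish the proof.
\end{proof}

For $\mu>0$ and $0\le g_0\in M^\beta_G$ we put
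\[
\bar g(t,y,z)=g_0(t)+\mu(|y|+|z|),
\]
and we write $\E^\mu$ for $\E^{\bar g}$ when $g_0=0$.

\begin{lemma}\label{est}
Let $h=t-s\ge0$, $\eps>0$, $X\in L^2_G(\Omega_t)$ and $\eta\in L^2_G(\Omega_s)$. Then
\begin{align}
\E^\mu_{s,t}[X]&\le\E_s[X+\eps^{-1}X^2]+c\eps h,\label{e1}\\
\E^\mu_{s,t}[\eta]&\le\eta+ch|\eta|,\label{e2}\\
\big|\E^{\pm\bar g}_{s,t}[X]-\E_s[X]\big|&\le c\sqrt h\,\Big(\E_s\Big[X^2+\int_s^tg_0^2dr\Big]\Big)^{1/2}.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Fix $P\in\cP$. Choose $Q\in\cP(s,P)$ under which the $K$-component of the $\bar g$-solution is constant on $[s,t]$. By \eqref{lin},
\[
\E^{\bar g}_{s,t}[X]=E^Q_s\Big[\Gamma_tX+\int_s^t\Gamma_rg_0(r)dr\Big].
\]
Together with \eqref{gam} and Lemma \ref{HB}(i), this gives \eqref{e2} and the upper bound in \eqref{e3} for $\E^{\bar g}$. It also gives \eqref{e1}, since $\Gamma_tX\le X+\eps^{-1}X^2+\eps(\Gamma_t-1)^2$.

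Next apply Lemma \ref{HB} to the cone generated by $X-\E_s[X]$. We obtain $Q\in\cP(s,P)$ with $E^Q_s[X]=\E_s[X]$. Under this $Q$, \eqref{lin} gives $\E^{-\bar g}_{s,t}[X]\ge E^Q_s[\Gamma_tX-\int_s^t\Gamma_rg_0(r)dr]$, and hence the lower bound for $\E^{-\bar g}$. The other two bounds follow from $\E^{-\bar g}\le\E^{\bar g}$. All these inequalities are between $\cF_s$-measurable variables, so they hold $P$-a.s.
\end{proof}

\section{Dominated evaluations and their representation by $G$-BSDEs}

\begin{definition}
A \emph{dominated evaluation} is a family of maps $\cE_{s,t}:L^2_G(\Omega_t)\to L^2_G(\Omega_s)$, $0\le s\le t\le T$, such that:
\begin{description}
\item[(A1)] $\cE_{t,t}$ is the identity, and $\cE_{r,s}\circ\cE_{s,t}=\cE_{r,t}$ for $r\le s\le t$;
\item[(A2)] for some $\mu>0$, we have $\cE_{s,t}[X]-\cE_{s,t}[X']\le\E^\mu_{s,t}[X-X']$ for all $s,t,X,X'$.
\end{description}
A process $Y$ is an \emph{$\cE$-supermartingale} if $\cE_{s,t}[Y_t]\le Y_s$ for $s\le t$, and an \emph{$\cE$-martingale} if equality holds. A generator $g$ \emph{represents} $\cE$ if, for all $\tau\le T$ and $X\in L^\beta_G(\Omega_\tau)$, there is a $g$-solution $(Y,Z)$ on $[0,\tau]$ with $Y_t=\cE_{t,\tau}[X]$ for every $t$.
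\end{definition}

By (A2) and \eqref{e3}, each $\cE_{s,t}$ is monotone and Lipschitz for the $L^2_G$ norm. So a representing generator determines $\cE$. By Lemma \ref{comp}, (A1) and (A2) hold for the solution operators of any generator, on the terminal values for which solutions exist.

Put $m_\eps(x_0,\dots,x_n)=-\eps\log\sum_ie^{-x_i/\eps}$. We consider two more conditions, required for all $s\le t$ and $X,X'\in L^2_G(\Omega_t)$.
\begin{description}
\item[(A3)] For some $\mu$ and $g_0$, we have $\E^{-\bar g}_{s,t}[X]\le\cE_{s,t}[X]\le\E^{\bar g}_{s,t}[X]$.
\item[(A4)] For some function $\rho\ge0$ with $\rho(0+)=0$, and all $\eps>0$,
\[
\cE_{s,t}[m_\eps(X,X')]\le m_\eps(\cE_{s,t}[X],\cE_{s,t}[X'])+\rho(\eps)(t-s).
\]
\end{description}
Increasing $\mu$ preserves (A2) and (A3), so we use one constant for both. Our main result is the following.

\begin{theorem}\label{main}
A dominated evaluation $\cE$ is represented by a generator if and only if it satisfies (A3) and (A4). In that case (A4) holds with $\rho(\eps)=c\eps$, and $\cE$ is represented by a generator $g$ with Lipschitz constant $\mu$ and the following properties.

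(i) The $g$-solution with terminal value $X\in L^\beta_G(\Omega_\tau)$ has $Y\in S^\alpha_G$ for all $\alpha<\beta$ and $Z\in M^2_G$. The supremum in \eqref{min} is attained.

(ii) Every $\cE$-supermartingale in $S^\alpha_G$, $\alpha>2$, is the first component of a $g$-supersolution. Up to a.e. equality, $g$ is the largest generator with Lipschitz constant $\mu$ that has this property.
\end{theorem}

We call this $g$ the \emph{canonical generator}. The proof takes four lemmas. The first gives necessity.

\begin{lemma}\label{nec}
If a generator $g$ represents $\cE$, then (A3) holds, and (A4) holds with $\rho(\eps)=c\eps$.
\end{lemma}

\begin{proof}
By continuity in $L^2_G$ it suffices to treat terminal values in $L^\beta_G$. Choose $\mu$ and $g_0$ so that $g$ has Lipschitz constant $\mu$ and $|g|\le\bar g$. Then (A3) follows from Lemma \ref{comp}.

Let $(Y,Z)$ and $(Y',Z')$ be the $g$-solutions with values $X$ and $X'$ at time $t$. Put
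\[
\Phi=m_\eps(Y,Y'),\quad w=e^{(\Phi-Y)/\eps},\quad w'=1-w,\quad\bar Z=wZ+w'Z',\quad\zeta=Z-Z'.
\]
Under each $P\in\cP$, It\^o's formula gives
\[
d\Phi=w\,dY+w'dY'-\frac{ww'}{2\eps}\,\zeta\cdot a\zeta\,dr .
\]
We have $Y-\Phi=-\eps\log w$, $Y'-\Phi=-\eps\log w'$, $Z-\bar Z=w'\zeta$ and $Z'-\bar Z=-w\zeta$. Since $a\ge\underline\sigma^2I$,
\begin{align*}
g(r,\Phi,\bar Z)-wg(r,Y,Z)-w'g(r,Y',Z')&\le\mu\eps\log2+2\mu ww'|\zeta|\\
&\le\frac{ww'}{2\eps}\,\zeta\cdot a\zeta+c_0\eps .
\end{align*}
Let $\phi'=-\mu\phi-c_0\eps$ with $\phi(t)=0$. Then $(\Phi+\phi,\bar Z)$ is a $g$-supersolution. By Lemma \ref{comp}, $\cE_{s,t}[m_\eps(X,X')]\le\Phi_s+\phi(s)\le\Phi_s+c\eps(t-s)$.
\end{proof}

In the next three lemmas we assume (A1)--(A4). Let $\sS$ be the set of $\cE$-supermartingales on $[0,T]$ that belong to $S^\alpha_G$ for some $\alpha>2$. By (A3), each $Y\in\sS$ is an $\E^{-\bar g}$-supermartingale. Theorem \ref{DM} therefore gives
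\begin{equation}\label{dec}
Y_t=Y_0+\int_0^tZ_rdB_r+V_t,\qquad V_t=\int_0^t\bar g(r,Y_r,Z_r)dr-A_t,
\end{equation}
with $Z\in M^2_G$ and $A$ continuous and nondecreasing. The process $V$ belongs to $S^2_G$, and its total variation is bounded in $L^2(P)$ uniformly in $P\in\cP$.

\begin{lemma}\label{paths}
Let $X\in L^\beta_G(\Omega_\tau)$. Put $Y_t=\cE_{t,\tau}[X]$ for $t\le\tau$, and continue $Y$ on $[\tau,T]$ by $dY_r=-\bar g(r,Y_r,0)dr$. Then $Y$ has a version that lies in $S^\alpha_G$ for all $\alpha<\beta$, and this version belongs to $\sS$.
\end{lemma}

\begin{proof}
Let $2<\alpha<\beta$ and $N_t=\E_t[X^2+\int_0^Tg_0^2dr]$. Then $N\in S^{\alpha/2}_G$ by Theorem \ref{exist}. By (A3) and \eqref{e3} we have $Y_t^2\le cN_t$ for $t\le\tau$, and hence $Y_t\in L^\beta_G(\Omega_t)$. Applying (A3) and \eqref{e3} again, to $Y_r=\cE_{r,u}[Y_u]$, we get
\begin{equation}\label{sqrt}
|Y_r-\E_r[Y_u]|\le c\sqrt{u-r}\,N_r^{1/2},\qquad r\le u\le\tau.
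\end{equation}
For a partition $\pi=(t_k)$ of $[0,\tau]$, define
\[
Y^\pi_r=\E_r[Y_{t_{k+1}}]+\frac{t_{k+1}-r}{t_{k+1}-t_k}\big(Y_{t_k}-\E_{t_k}[Y_{t_{k+1}}]\big),\qquad t_k\le r\le t_{k+1}.
\]
The pieces agree at the partition points, and $Y^\pi\in S^\alpha_G$. By \eqref{sqrt}, $|Y_r-Y^\pi_r|\le c|\pi|^{1/2}\sup_uN_u^{1/2}$ for each $r$. Thus $Y^\pi$ is Cauchy in $S^\alpha_G$ as $|\pi|\to0$, and its limit is a version of $Y$ on $[0,\tau]$.

The continuation solves a Lipschitz equation, so it stays in $S^\alpha_G$. It is a $\bar g$-supersolution with $Z=0$, and hence an $\cE$-supermartingale on $[\tau,T]$ by (A3). Monotonicity and (A1) give $Y\in\sS$.
\end{proof}

For $Y,Y'\in\sS$, with components $(Z,V)$ and $(Z',V')$ in \eqref{dec}, define
\begin{equation}\label{C}
C_t=V'_t-V_t-\mu\int_0^t\big(|Y'_r-Y_r|+|Z'_r-Z_r|\big)dr .
\end{equation}
This process lies in $S^2_G$, and its variation is bounded in $L^2(P)$ uniformly in $P$. The next lemma turns $Y'$ into a finite variation perturbation of $Y$.

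\begin{lemma}\label{match}
For $s\le t$ there is $R\in L^2_G(\Omega_t)$ such that
\[
\cE_{s,t}[Y_t+R]\le Y_s,\qquad|R-(C_t-C_s)|\le c(t-s)\sup_{s\le r\le t}|C_r-C_s| .
\]
\end{lemma}

\begin{proof}
Put $D=Y'-Y$ and $\zeta=Z'-Z$. On $[s,t]$ solve the Lipschitz equation
\[
dU=-\zeta\,dB-\mu(|U|+|\zeta|)dr,\qquad U_s=-D_s .
\]
Then $U_t\in L^2_G(\Omega_t)$, and $(U,-\zeta)$ is a supersolution for the generator $\mu(|y|+|z|)$. So $\E^\mu_{s,t}[U_t]\le-D_s$. With $R_r=D_r+U_r$, (A2) gives
\[
\cE_{s,t}[Y_t+R_t]=\cE_{s,t}[Y'_t+U_t]\le Y'_s-D_s=Y_s .
\]
Moreover $R_r=C_r-C_s+\mu\int_s^r(|D_u|-|U_u|)du$, and $\big||D|-|U|\big|\le|R|$. Gronwall's inequality gives the estimate for $R=R_t$.
\end{proof}

The following lemma is the central step.

\begin{lemma}\label{key}
Let $Y\in\sS$ be an $\cE$-martingale on $[0,\tau]$. Let $Y^1,Y^2,\dots\in\sS$, and define $C^i$ by \eqref{C} with $Y'=Y^i$. For every $s\le\tau$ and $P\in\cP$ there is $Q\in\cP(s,P)$ under which all the $C^i$ are almost surely nonincreasing on $[s,\tau]$.
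\end{lemma}

\begin{proof}
We first prove that, for $u<u'\le\tau$ and nonnegative $\theta^1,\dots,\theta^n\in L_{ip}(\Omega_u)$,
\begin{equation}\label{claim}
\E_u\Big[-\sum_{i=1}^n\theta^i(C^i_{u'}-C^i_u)\Big]\ge0 .
\end{equation}
By positive homogeneity and continuity, we may assume that $\theta^1,\dots,\theta^n$ and $\theta^0:=1-\sum_{i\ge1}\theta^i$ are all at least some $\delta>0$. Below, $\rho_1$ and $\rho_2$ are functions of $\eps$ that tend to zero with $\eps$. They may depend on $n$ and $\delta$, but not on the time points.

\emph{Step 1: one interval.} Let $u\le r<t\le u'$ and $h=t-r$. Put
\[
\xi=\max_{1\le i\le n}\ \sup_{r\le v\le t}|C^i_v-C^i_r| .
\]
Let $R^i$ be given by Lemma \ref{match} on $[r,t]$ for $i\ge1$, and let $R^0=0$. Then $\max_i|R^i|\le c\xi$. Put $X_i=Y_t+R^i-\eps\log\theta^i$. By (A2) and \eqref{e2},
\[
\cE_{r,t}[X_i]\le Y_r-\eps\log\theta^i+c\eps|\log\delta|\,h,\qquad0\le i\le n .
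\]
The function $m_\eps$ is increasing and commutes with the addition of constants. It also satisfies $m_\eps(x_0,\dots,x_n)=m_\eps(m_\eps(x_0,\dots,x_{n-1}),x_n)$. Applying (A4) $n$ times and using $\sum_{i\ge0}\theta^i=1$, we obtain
\[
\cE_{r,t}[Y_t+M]\le Y_r+\rho_1(\eps)h,\qquad M:=-\eps\log\sum_{i=0}^n\theta^ie^{-R^i/\eps}.
\]
Since $Y_r=\cE_{r,t}[Y_t]$, (A2) and \eqref{e1} now give
\[
-\rho_1(\eps)h\le\E^\mu_{r,t}[-M]\le\E_r[-M+\eps^{-1}M^2]+c\eps h .
\]
We have $|M|\le\max_i|R^i|$. Hoeffding's lemma, $\log\sum\theta^ie^{x_i}\le\sum\theta^ix_i+\frac12\max x_i^2$, gives
\[
-M\le-\sum_i\theta^iR^i+(2\eps)^{-1}\max_i|R^i|^2.
\]
With the estimate in Lemma \ref{match}, it follows that
\begin{equation}\label{one}
\E_r\Big[-\sum_{i=1}^n\theta^i(C^i_t-C^i_r)+c\eps^{-1}\xi^2+ch\xi\Big]\ge-\rho_2(\eps)h .
\end{equation}

\emph{Step 2: summation.} Take a partition of $[u,u']$, and let $\xi_k$ be the variable $\xi$ of its $k$-th interval. The tower property and \eqref{one} give
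\[
\E_u\Big[-\sum_{i=1}^n\theta^i(C^i_{u'}-C^i_u)+c\eps^{-1}\sum_k\xi_k^2+cT\max_k\xi_k\Big]\ge-\rho_2(\eps)T .
\]
The sum $\sum_k\xi_k^2$ is at most $\max_k\xi_k$ times the sum of the variations of $C^1,\dots,C^n$. By Theorem \ref{DM}(i) and the Cauchy--Schwarz inequality, both error terms tend to zero in $L^1_G$ with the mesh. Letting the mesh and then $\eps$ tend to zero proves \eqref{claim}.

\emph{Step 3: the measure.} Let $\mathcal W$ be the cone of finite sums of variables $-\theta(C^i_{u'}-C^i_u)$, with $i\ge1$, $s\le u\le u'\le\tau$ and $0\le\theta\in L_{ip}(\Omega_u)$. After passing to a common partition, \eqref{claim} and the tower property give $\E_s[W]\ge0$ for $W\in\mathcal W$. Let $Q$ be the measure provided by Lemma \ref{HB}. Then every $C^i$ is a $Q$-supermartingale on $[s,\tau]$. A continuous supermartingale of finite variation is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
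Necessity is Lemma \ref{nec}. Assume (A3) and (A4).

\emph{Construction of $g$.} By separability there is a sequence $Y^i\in\sS$ such that the pairs $(Y^i,Z^i)$ are dense in $\{(Y,Z):Y\in\sS\}$ for the norm of $S^2_G\times M^2_G$. We take for $Y^1$ the process of Lemma \ref{paths} with $\tau=0$ and $X=0$. Thus $Z^1=0$ and $V^1=-\int_0^\cdot\bar g(r,Y^1_r,0)dr$. Put
\[
v^i_t=\limsup_{n\to\infty}n\big(V^i_t-V^i_{(t-1/n)^+}\big)
\]
where this is finite, and $v^i_t=0$ elsewhere. This process is progressively measurable. On every path of finite variation it is the density of the absolutely continuous part of $V^i$. Following McShane's extension formula, define
\[
g^i(t,y,z)=-v^i_t+\mu(|y-Y^i_t|+|z-Z^i_t|),\qquad g=(-\bar g)\vee\inf_ig^i .
\]
Then $g$ has Lipschitz constant $\mu$. Also $-g_0\le g(\cdot,0,0)\le g_0+2\mu|Y^1|$ a.e. and $|Y^1_t|\le c\int_0^tg_0dr$, so $g$ is a generator.

By \eqref{dec}, the singular part of $V^i$ is nonincreasing and $v^i\le\bar g(\cdot,Y^i,Z^i)$ a.e. The latter gives $g^i\ge-\bar g$, so $g=\inf_ig^i$ a.e.

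\emph{Proof of (ii).} We have $g(\cdot,Y^i,Z^i)\le-v^i$ a.e., so $V^i+\int_0^\cdot g(r,Y^i_r,Z^i_r)dr$ is nonincreasing. Thus each $(Y^i,Z^i)$ is a $g$-supersolution. By density and the Lipschitz property, so is $(Y,Z)$ for every $Y\in\sS$. If $g'$ has the same property and Lipschitz constant $\mu$, then $g'(\cdot,Y^i,Z^i)\le-v^i$ a.e. Hence $g'\le g^i$ for all $i$, and $g'\le g$.

\emph{Proof of the representation and of (i).} Let $X\in L^\beta_G(\Omega_\tau)$, and let $Y\in\sS$ be given by Lemma \ref{paths}. By (ii), $K=V+\int_0^\cdot g(r,Y_r,Z_r)dr$ is nonincreasing. Fix $s$ and $P$, and take $Q$ from Lemma \ref{key}. We argue on $[s,\tau]$, $Q$-almost surely.

The singular part of $V$ is nonincreasing by \eqref{dec}. It is also nondecreasing, because $C^1$ is nonincreasing and $V^1$ is absolutely continuous. So $dV=v\,dr$ for some $v$. Since every $C^i$ is nonincreasing,
\[
v_r\ge v^i_r-\mu(|Y^i_r-Y_r|+|Z^i_r-Z_r|)=-g^i(r,Y_r,Z_r)\qquad\text{for all $i$ and a.e. $r$.}
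\]
Taking the supremum over $i$ gives $v_r+g(r,Y_r,Z_r)\ge0$. Hence $K$ is also nondecreasing, and $K_\tau=K_s$. This proves \eqref{min}, with the supremum attained.
\end{proof}

The canonical generator also decides whether $\cE$ comes from the smaller class of Theorem \ref{exist}.

\begin{corollary}
Let $g'$ be $\beta$-regular with Lipschitz constant $\mu$, and let $\cE=\E^{g'}$. Then the canonical generator $g$ equals $g'$ a.e.
\end{corollary}

\begin{proof}
Theorems \ref{DM}(ii) and \ref{main}(ii) give $g'\le g$. For rational $(y,z)$, the solution of $dU=-g'(r,U,z)dr+z\,dB$, $U_0=y$, is an $\cE$-martingale in $S^\beta_G$. By Theorem \ref{main}(ii), $g(\cdot,U,z)\le g'(\cdot,U,z)$ a.e. The map $y\mapsto U_t$ is a homeomorphism of $\R$, so $g\le g'$ a.e.
\end{proof}

We turn to risk measures. For $Q\in\cP$ and a bounded progressively measurable $b$, let $Q^b$ be the Girsanov transform of $Q$ that gives $B$ the drift $b$ on $[s,t]$.

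\begin{corollary}\label{convex}
Let $\cE$ be a dominated evaluation that satisfies (A3), and suppose that each $\cE_{s,t}$ is convex. Then (A4) holds, and the canonical generator is convex in $(y,z)$.

Suppose also that $\cE_{s,t}[X+k]=\cE_{s,t}[X]+k$ for constants $k$. Then $g$ does not depend on $y$. With $g^*(r,b)=\sup_z(b\cdot z-g(r,z))$, we have for $X\in L^\beta_G(\Omega_t)$ and $P\in\cP$
\begin{equation}\label{pen}
\cE_{s,t}[X]=\max_{Q\in\cP(s,P),\ |b|\le\mu}E^{Q^b}_s\Big[X-\int_s^tg^*(r,b_r)dr\Big],\qquad P\text{-a.s.}
\end{equation}
\end{corollary}

\begin{proof}
We have $m_\eps(x,x')=\min_{\lambda\in[0,1]}\{\lambda x+(1-\lambda)x'-\eps e(\lambda)\}$, where $e(\lambda)\in[0,\log2]$ is the binary entropy. For each $\lambda$, monotonicity, (A2), \eqref{e2} and convexity give
\[
\cE_{s,t}[m_\eps(X,X')]\le\lambda\cE_{s,t}[X]+(1-\lambda)\cE_{s,t}[X']-\eps e(\lambda)+c\eps(t-s).
\]
The infimum over rational $\lambda$ gives (A4).

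The set $\sS$ is now convex. Apply Theorem \ref{main}(ii) to $\lambda Y^i+(1-\lambda)Y^j$ and use the Lipschitz property. This gives, a.e. and for all $p,p'\in\R^{1+d}$,
\[
g(\cdot,\lambda p+(1-\lambda)p')\le\lambda g^i(\cdot,p)+(1-\lambda)g^j(\cdot,p').
\]
Taking the infimum over $i$ and $j$ shows that $g$ is convex.

Under the last hypothesis, $\sS$ is invariant under the addition of constants. Maximality gives $g(\cdot,y+k,z)\le g(\cdot,y,z)$ for all $k$, so $g$ does not depend on $y$. Finally, insert $g(r,Z)\ge b\cdot Z-g^*(r,b)$ in \eqref{bsde} and use that $K$ is nonincreasing. This gives ``$\ge$'' in \eqref{pen}. Equality holds when $K_t=K_s$ $Q$-a.s. and $b_r$ is a measurable selection of $\partial_zg(r,Z_r)$.
\end{proof}

In the two examples below, $d=1$ and $\underline\sigma<\bar\sigma$. Put $\kappa=(\bar\sigma^2+\underline\sigma^2)/2$ and $\delta=(\bar\sigma^2-\underline\sigma^2)/4$, so that $G(A)=\frac\kappa2A+\delta|A|$.

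\begin{example}[(A4) cannot be dropped]\rm
Let $F(A)=\frac\kappa2A+\delta(||A|-1|-1)$. Then $F(A)-F(A')\le G(A-A')$ and $G-2\delta\le F\le G$. Hence Peng's nonlinear expectation $\cE$ built from the equation $\partial_tu+F(u_{xx})=0$ (see \cite{P19}) satisfies (A1)--(A3).

Let $X^\pm=\pm\frac12(\langle B\rangle_t-\kappa t)$. Then $|X^\pm|\le\delta t$ and $\cE_{0,t}[X^\pm]=(F(\pm1)\mp\frac\kappa2)t=-\delta t$. Also
\[
m_\eps(X^+,X^-)=-\eps\log(2\cosh(X^+/\eps))\ge-\eps\log2-\frac{\delta^2t^2}{2\eps}.
\]
Letting $t\to0$ in (A4) would give $\rho(\eps)\ge\delta$ for every $\eps$. So (A4) fails.
\end{example}

\begin{example}[(A3) cannot be dropped, and generators do not classify]\label{cantor}\rm
We use the fact that a scalar ODE can have many flows, which differ by a singular delay; see Bressan, Mazzola and Nguyen \cite{BMN}. Let $\mathcal C$ be the middle-thirds Cantor set and $\chi$ the Cantor function, extended by constants outside $[0,1]$. Put
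\[
f(x)=(\bar\sigma^2-\underline\sigma^2)\min\{1,\mathrm{dist}(x,\mathcal C)^{1/4}\}.
\]
Since $2<3^{3/4}$, the function $1/f$ is locally integrable. For $\lambda\ge0$ define
\[
\Theta_\lambda(x)=\int_0^x\frac{dy}{f(y)}+\lambda\chi(x),\qquad\Psi^\lambda_h(x)=\Theta_\lambda^{-1}(\Theta_\lambda(x)+h).
\]
Then $\Psi^\lambda$ is a continuous flow on $\R$, and $\partial_h\Psi^\lambda_h=f(\Psi^\lambda_h)$. This is clear off $\mathcal C$. On $\mathcal C$ it follows from $x'-x\le(\Theta_\lambda(x')-\Theta_\lambda(x))\max_{[x,x']}f$ for $x<x'$.

Put $q_s=\langle B\rangle_s-\underline\sigma^2s$. Given the path up to time $s$, continue it by a centered Gaussian process with independent increments, whose variance rate at time $r$ is
\[
\underline\sigma^2+f(\Psi^\lambda_{r-s}(q_s))\in\Sigma .
\]
For $X\in L_{ip}(\Omega_t)$, let $\cE^\lambda_{s,t}[X]$ be the resulting expectation. It is a bounded continuous function of $q_s$ and of finitely many values of $B$, so it lies in $L^2_G(\Omega_s)$. It is at most $\E_s[X]$. Therefore $\cE^\lambda_{s,t}$ extends to a linear operator on $L^2_G(\Omega_t)$ that satisfies (A2).

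Approximating $\langle B\rangle$ by sums of squared increments shows that $q_t$ may be replaced by $\Psi^\lambda_{t-s}(q_s)$ inside $\cE^\lambda_{s,t}$. The flow property then gives (A1). Condition (A4) follows from linearity, as in the proof of Corollary \ref{convex}. Condition (A3) fails. Indeed, for $X=\langle B\rangle_t/t$ and small $t$, \eqref{e3} would make $\E[X]+\E[-X]=\bar\sigma^2-\underline\sigma^2$ close to $\cE^\lambda_{0,t}[X]+\cE^\lambda_{0,t}[-X]=0$.

For $\phi\in C^\infty_c(\R^2)$, It\^o's formula gives, uniformly as $h\downarrow0$,
\[
\frac{\cE^\lambda_{s,s+h}[\phi(B_{s+h},\langle B\rangle_{s+h})]-\phi(B_s,\langle B\rangle_s)}h\longrightarrow(\underline\sigma^2+f(q_s))\Big(\frac12\partial_{11}\phi+\partial_2\phi\Big)(B_s,\langle B\rangle_s).
\]
The limit does not depend on $\lambda$. However, $\cE^\lambda_{0,t}[B_t^2]=\underline\sigma^2t+\Theta_\lambda^{-1}(t)$ is strictly decreasing in $\lambda$ for $t>0$. So the evaluations $\cE^\lambda$ are all different.
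\end{example}

\section{Markovian evaluations and related PDEs}

Example \ref{cantor} uses dependence on the past through $\langle B\rangle$. We now consider evaluations of the form $\cE_{s,t}[\varphi(B_t)]=(S_{s,t}\varphi)(B_s)$, and we assume neither (A3) nor (A4).

For $j=(y,z,A)$, with $A$ a symmetric matrix, put $H(j)=G(A)+\mu(|y|+|z|)$. For a function $\phi$, put $J\phi=(\phi,D\phi,D^2\phi)$.

Let $\mathcal A(s,x)$ be the set of pairs $(X,\Lambda)$ of the following kind, on arbitrary filtered probability spaces. The process $X$ is an It\^o process with $X_s=x$, drift bounded by $\mu$, and $d\langle X\rangle_r/dr\in\Sigma$. The discount factor is $\Lambda_r=\exp\int_s^r\gamma_udu$, with $\gamma$ adapted and $|\gamma|\le\mu$. For bounded Borel $\varphi$ put
\[
\hat S_h\varphi(x)=\sup_{\mathcal A(s,x)}E[\Lambda_{s+h}\varphi(X_{s+h})].
\]
These operators are monotone and sublinear. For $\phi\in C^\infty_c$, It\^o's formula gives
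\begin{equation}\label{H}
\|\hat S_h\phi-\phi\|_\infty\le c_\phi h,\qquad h^{-1}(\hat S_h\phi-\phi)(x)\to H(J\phi(x))\quad\text{as }h\downarrow0 .
\end{equation}
By the Feynman--Kac formula of \cite{HJPS1}, $\E^\mu_{s,t}[\varphi(B_t)]=\hat S_{t-s}\varphi(B_s)$ for bounded Lipschitz $\varphi$. So (A1) and (A2) take the following form, where $C_0$ is the space of continuous functions on $\R^d$ that vanish at infinity.

\begin{definition}
A \emph{Markovian evaluation} is a family of maps $S_{s,t}:C_0\to C_0$, $0\le s\le t\le T$, such that:
\begin{description}
\item[(M1)] $S_{t,t}$ is the identity, $S_{r,s}\circ S_{s,t}=S_{r,t}$, and $s\mapsto S_{s,t}\varphi$ is continuous in $C_0$;
\item[(M2)] $S_{s,t}0=0$ and $S_{s,t}\varphi-S_{s,t}\varphi'\le\hat S_{t-s}(\varphi-\varphi')$.
\end{description}
Let $\mathcal D$ be the set of Borel functions $F(t,x,j)$ with $F(t,x,0)=0$ and
\[
F(t,x,j)-F(t,x,j')\le H(j-j').
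\]
Two of them are identified if they agree for almost every $(t,x)$ and all $j$.
\end{definition}

The elements of $\mathcal D$ are Lipschitz in $j$ and uniformly elliptic. They need not be convex in $j$ or continuous in $(t,x)$. We write
\[
\mathcal L_F\psi=\partial_t\psi+F(t,x,J\psi).
\]
The parabolic Sobolev space $W^{1,2}_{d+1}((s,t)\times\R^d)$ embeds in $C([s,t];C_0)$.

\begin{theorem}\label{markov}
Let $S$ be a Markovian evaluation.

(i) There is a unique $F\in\mathcal D$ such that, for almost every $(t,x)$ and all $\phi\in C^\infty_c$,
\begin{equation}\label{gen}
\lim_{h\downarrow0}\frac{S_{t,t+h}\phi(x)-\phi(x)}h=F(t,x,J\phi(x)).
\end{equation}

(ii) For every $\psi\in W^{1,2}_{d+1}((s,t)\times\R^d)$,
\[
\|S_{s,t}[\psi(t,\cdot)]-\psi(s,\cdot)\|_\infty\le c\|\mathcal L_F\psi\|_{L^{d+1}((s,t)\times\R^d)} .
\]
In particular, $S$ reproduces every Sobolev solution of $\mathcal L_Fu=0$.

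(iii) If $d=1$, the map $S\mapsto F$ is a bijection onto $\mathcal D$. For $\varphi\in H^1(\R)$, the function $u(s,\cdot)=S_{s,t}\varphi$ is the unique solution in $W^{1,2}_2((0,t)\times\R)$ of
\begin{equation}\label{pde}
\partial_su+F(s,x,u,u_x,u_{xx})=0,\qquad u(t,\cdot)=\varphi .
\end{equation}
\end{theorem}

We use three classical facts from \cite[Chapters 2 and 3]{Kr}; see also \cite[Chapter IV]{FS}. The first is Krylov's estimate: for $(X,\Lambda)\in\mathcal A(s,x)$ and Borel $k$,
\begin{equation}\label{kry}
E\int_s^t|k(r,X_r)|dr\le c(t-s)^{d/(2d+2)}\|k\|_{L^{d+1}((s,t)\times\R^d)} .
\end{equation}
The second is the dynamic programming principle over $\mathcal A$ for a bounded Lipschitz running reward, together with continuity of the value function. The third is that uniformly nondegenerate SDEs with bounded Borel coefficients have weak solutions, and that It\^o's formula holds along them for functions in $W^{1,2}_{d+1}$.

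The theorem rests on the following estimate, for $\psi\in C^\infty_c([s,t]\times\R^d)$:
\begin{equation}\label{K}
|S_{s,t}[\psi(t,\cdot)](x)-\psi(s,x)|\le e^{\mu T}\sup_{\mathcal A(s,x)}E\int_s^t|\mathcal L_F\psi|(r,X_r)dr .
\end{equation}

\begin{lemma}\label{Kest}
For every Markovian evaluation $S$ there is $F\in\mathcal D$ such that \eqref{K} holds for all $s<t$, $x$ and $\psi$.
\end{lemma}

\begin{proof}
For $r<T$, choose $\phi\in C^\infty_c$ with $J\phi(x)=j$ and put
\[
F(r,x,j)=\limsup_{n\to\infty}n\big(S_{r,r+1/n}\phi(x)-\phi(x)\big).
\]
By (M2) and \eqref{H}, this is finite, independent of the choice of $\phi$, and satisfies the conditions that define $\mathcal D$. To see that it is Borel, take for $\phi$ a quadratic polynomial times a cutoff centered at $x$. By (M1), (M2) and \eqref{H}, the expression under the upper limit is then continuous in $(r,x,j)$.

Fix $\psi$, and put $f=|\mathcal L_F\psi|$ and $u(r,\cdot)=S_{r,t}[\psi(t,\cdot)]$. Let $w$ be either $u-\psi$ or $\psi-u$. For each $(r,x)$ with $r<t$, there is a sequence $h\downarrow0$ along which the upper limit defining $F(r,x,J\psi(r,x))$ is a limit. Along this sequence, (M2) gives
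\[
S_{r,r+h}[\psi(r+h,\cdot)](x)=\psi(r,x)+h\mathcal L_F\psi(r,x)+o(h).
\]
Since $u(r,\cdot)=S_{r,r+h}[u(r+h,\cdot)]$, a second use of (M2) gives
\begin{equation}\label{dini}
w(r,x)\le\hat S_h[w(r+h,\cdot)](x)+hf(r,x)+o(h).
\end{equation}

We integrate this pointwise inequality by means of a semicontinuous majorant, as in the classical argument for everywhere differentiable functions \cite[Theorem 7.21]{Ru}. Let $k\ge f$ be bounded and lower semicontinuous, and put
\[
v(r,x)=\sup_{\mathcal A(r,x)}E\int_r^t\Lambda_{r'}k(r',X_{r'})dr'.
\]
Approximate $k$ from below by an increasing sequence of bounded Lipschitz functions. Monotone convergence shows that $v$ is lower semicontinuous and that, for every $(X,\Lambda)\in\mathcal A(r,x)$,
\[
v(r,x)\ge E\Big[\int_r^{r+h}\Lambda_{r'}k(r',X_{r'})dr'+\Lambda_{r+h}v(r+h,X_{r+h})\Big].
\]
Since $k$ is nonnegative and lower semicontinuous, it follows that
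\begin{equation}\label{dpp}
v(r,x)\ge\hat S_h[v(r+h,\cdot)](x)+hk(r,x)-o(h).
\end{equation}

Suppose that $w-v$ is positive somewhere. We have $v\ge0$, and $w\in C([s,t];C_0)$ with $w(t,\cdot)=0$. So the upper semicontinuous function $e^{(\mu+1)r}(w-v)$ attains a positive maximum at some $(r,x)$ with $r<t$. Put $m=(w-v)(r,x)>0$. Subtracting \eqref{dpp} from \eqref{dini} gives
\[
m\le\hat S_h[(w-v)(r+h,\cdot)](x)+o(h)\le e^{-h}m+o(h),
\]
which is impossible. Hence $|u-\psi|\le v$.

The function $f$ is bounded, Borel and compactly supported. By the Vitali--Carath\'eodory theorem we can choose $k$ with $\|k-f\|_{L^{d+1}}$ arbitrarily small. Then \eqref{kry} yields \eqref{K}.
\end{proof}

\begin{lemma}\label{leb}
If a Markovian evaluation $S$ and a function $F\in\mathcal D$ satisfy \eqref{K}, then \eqref{gen} holds for almost every $(t,x)$ and all $\phi\in C^\infty_c$.
\end{lemma}

\begin{proof}
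Apply the Lebesgue differentiation theorem for parabolic cylinders to a countable dense set of $j$, and use that $F$ is Lipschitz in $j$. We find that almost every $(t,x)$ has the following property. For every $j$, the average of $|F(\cdot,\cdot,j)-F(t,x,j)|$ over $(t,t+\varrho^2)\times\{|y-x|<\varrho\}$ tends to zero with $\varrho$.

Fix such a point and $\phi\in C^\infty_c$. Put $\lambda=F(t,x,J\phi(x))$ and
\[
\psi(r,y)=\phi(y)+(t+h-r)\lambda\vartheta(y),\qquad t\le r\le t+h,
\]
where $\vartheta\in C^\infty_c$ equals $1$ near $x$. Then $\mathcal L_F\psi$ is bounded uniformly in $h$. Fix $R\ge1$. On the cylinder $(t,t+h)\times\{|y-x|<R\sqrt h\}$,
\[
|\mathcal L_F\psi(r,y)|\le|F(r,y,J\phi(x))-\lambda|+o(1).
\]
So the average of $|\mathcal L_F\psi|^{d+1}$ over this cylinder tends to zero with $h$. The cylinder has volume $c_Rh^{(d+2)/2}$. By \eqref{kry}, its contribution to the right side of \eqref{K} is $o(h)$. By Chebyshev's inequality, its complement contributes at most $ch/R^2$. Thus
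\[
\limsup_{h\downarrow0}h^{-1}|S_{t,t+h}\phi(x)-\phi(x)-h\lambda|\le c/R^2 .
\]
Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
Lemmas \ref{Kest} and \ref{leb} prove (i), uniqueness being clear from \eqref{gen}. For smooth compactly supported $\psi$, (ii) follows from \eqref{K} and \eqref{kry}. The general case follows by density, since $F$ is Lipschitz in $j$ and $S_{s,t}$ is Lipschitz on $C_0$.

Let $d=1$ and $F\in\mathcal D$. We solve \eqref{pde} by the usual perturbation argument of Cordes type. With $\kappa=(\bar\sigma^2+\underline\sigma^2)/2$, the function $\tilde F=F-\frac\kappa2A$ satisfies
\[
|\tilde F(s,x,j)-\tilde F(s,x,j')|\le\nu\frac\kappa2|A-A'|+\mu(|y-y'|+|z-z'|),\qquad\nu=\frac{\bar\sigma^2-\underline\sigma^2}{\bar\sigma^2+\underline\sigma^2}<1.
\]
For $f\in L^2((0,t)\times\R)$, let $u^f\in W^{1,2}_2$ solve $\partial_su+\frac\kappa2u_{xx}=-f$ with $u(t,\cdot)=\varphi$. Use the norm $\|f\|_\lambda=\|e^{\lambda s}f\|_{L^2}$. The Fourier transform shows that $w=u^f-u^{f'}$ satisfies
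\[
\tfrac\kappa2\|w_{xx}\|_\lambda\le\|f-f'\|_\lambda,\qquad\|w\|_\lambda+\|w_x\|_\lambda\le c\lambda^{-1/2}\|f-f'\|_\lambda\qquad(\lambda\ge1).
\]
So $f\mapsto\tilde F(\cdot,\cdot,Ju^f)$ is a contraction for large $\lambda$, and \eqref{pde} has a unique solution $u$. If $F$ is the generator of $S$, then (ii) gives $S_{s,t}\varphi=u(s,\cdot)$. As $H^1$ is dense in $C_0$, the map $S\mapsto F$ is injective.

For surjectivity, let $F\in\mathcal D$ be arbitrary, and define $S_{s,t}\varphi=u(s,\cdot)$ for $\varphi\in H^1$. Let $\psi\in W^{1,2}_2((s,t)\times\R)$ and $w=u-\psi$. The difference $F(\cdot,\cdot,Ju)-F(\cdot,\cdot,J\psi)$ lies between $-H(-Jw)$ and $H(Jw)$. It therefore equals $\frac12aw_{xx}+bw_x+\gamma w$ for Borel functions $a\in\Sigma$ and $|b|,|\gamma|\le\mu$. Take a weak solution $X$ of the SDE with coefficients $a$ and $b$ started from $(s,x)$, and let $\Lambda$ be the discount factor defined by $\gamma$. It\^o's formula gives
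\[
w(s,x)=E\Big[\Lambda_tw(t,X_t)+\int_s^t\Lambda_r\,\mathcal L_F\psi(r,X_r)dr\Big].
\]
When $\psi$ is another solution of the equation, this gives (M2). When $\psi$ is smooth and $\psi(t,\cdot)=\varphi$, it gives \eqref{K}. Uniqueness for \eqref{pde} and the Sobolev embedding give (M1). By (M2), $S$ extends to a Markovian evaluation on $C_0$. Its generator is $F$ by Lemma \ref{leb}.
\end{proof}

\textbf{Conclusion.}
Conditions (A1)--(A4) characterize the evaluations on $L^2_G$ that are given by $G$-BSDEs with measurable Lipschitz generators. This answers the representation problem of \cite{LPS} for that class of equations, and Example \ref{cantor} shows that domination alone cannot give such a theorem. For Markovian evaluations, domination alone gives a fully nonlinear generator in every dimension. We have proved that this generator always determines the evaluation only for $d=1$. We do not expect it for $d\ge3$, in view of Nadirashvili's nonuniqueness example \cite{Na} for linear equations with measurable coefficients, and we leave the case $d=2$ open.

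\begin{thebibliography}{99}
\bibitem{AGLM} L. Alvarez, F. Guichard, P.-L. Lions, J.-M. Morel, Axioms and fundamental equations of image processing, Arch. Rational Mech. Anal. 123 (1993), 199--257.
\bibitem{Bi} S. Biton, Nonlinear monotone semigroups and viscosity solutions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 383--402.
\bibitem{BMN} A. Bressan, M. Mazzola, K. T. Nguyen, Markovian solutions to discontinuous ODEs, arXiv:2009.05594.
\bibitem{CHMP} F. Coquet, Y. Hu, J. M\'emin, S. Peng, Filtration-consistent nonlinear expectations and related $g$-expectations, Probab. Theory Related Fields 123 (2002), 1--27.
\bibitem{CK} D. Criens, M. Kupper, Representation theorems for convex expectations and semigroups on path space, arXiv:2503.10572.
\bibitem{DPR} F. Delbaen, S. Peng, E. Rosazza Gianin, Representation of the penalty term of dynamic concave utilities, Finance Stoch. 14 (2010), 449--472.
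\bibitem{DHP} L. Denis, M. Hu, S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, Potential Anal. 34 (2011), 139--161.
\bibitem{FS} W. H. Fleming, H. M. Soner, Controlled Markov Processes and Viscosity Solutions, 2nd ed., Springer, 2006.
\bibitem{HH} K. He, M. Hu, Representation theorem for generators of BSDEs driven by $G$-Brownian motion and its applications, Abstr. Appl. Anal. (2013).
\bibitem{HJPS} M. Hu, S. Ji, S. Peng, Y. Song, Backward stochastic differential equations driven by $G$-Brownian motion, Stochastic Process. Appl. 124 (2014), 759--784.
\bibitem{HJPS1} M. Hu, S. Ji, S. Peng, Y. Song, Comparison theorem, Feynman--Kac formula and Girsanov transformation for BSDEs driven by $G$-Brownian motion, Stochastic Process. Appl. 124 (2014), 1170--1195.
\bibitem{Kr} N. V. Krylov, Controlled Diffusion Processes, Springer, 1980.
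\bibitem{LPS} H. Li, S. Peng, Y. Song, Supermartingale decomposition theorem under $G$-expectation, arXiv preprint, March 2017.
\bibitem{Na} N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24 (1997), 537--549.
\bibitem{NS} M. Nutz, H. M. Soner, Superhedging and dynamic risk measures under volatility uncertainty, SIAM J. Control Optim. 50 (2012), 2065--2089.
\bibitem{PCP} J. Park, D. Criens, H. Park, Valuation reveals uncertainty, arXiv:2606.29572.
\bibitem{P05} S. Peng, Dynamically consistent nonlinear evaluations and expectations, arXiv:math/0501415.
\bibitem{P19} S. Peng, Nonlinear Expectations and Stochastic Calculus under Uncertainty, Springer, 2019.
\bibitem{Ru} W. Rudin, Real and Complex Analysis, 3rd ed., McGraw-Hill, 1987.
\bibitem{STZ} H. M. Soner, N. Touzi, J. Zhang, Wellposedness of second order backward SDEs, Probab. Theory Related Fields 153 (2012), 149--190.
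\end{thebibliography}
\end{document}
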